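\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HT}{\mathrm{H}}
\newcommand{\Ell}{\mathrm{L}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\w}{\omega}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Functional calculus without transference]{Functional calculus for $C_{0}$-groups on real interpolation spaces, without transference}
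\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haase and Rozendaal proved that the generator of a $C_{0}$-group on an arbitrary Banach space has a bounded $\HT^{\infty}_{1}$-calculus on real interpolation spaces. We give a short proof of their theorem which uses only the scalar Plancherel theorem and the definition of the $K$-functional. It treats bounded and unbounded groups, and all interpolation parameters, at the same time, and it yields explicit constants.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $-\ui A$ generate a $C_{0}$-group $(U(s))_{s\in\R}$ on a Banach space $X$, with $\norm{U(s)}\leq M\ue^{\alpha\abs{s}}$ for all $s\in\R$. The oldest functional calculus estimate for $A$ is the triangle inequality
\begin{align}\label{triangle}
\Big\|\int_{\R}k(s)U(s)x\,\ud s\Big\|\leq M\norm{x}\int_{\R}\ue^{\alpha\abs{s}}\abs{k(s)}\,\ud s\qquad(x\in X).
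\end{align}
The integral on the left is $f(A)x$, where $f$ is the Fourier transform of $k$. Better bounds are available if $X$ has good geometry. Let $\St_{\w}:=\{z\in\C\mid\abs{\Imag z}<\w\}$ with $\w>\alpha$. On a Hilbert space, $f(A)$ is bounded for every bounded holomorphic function $f$ on $\St_{\w}$, by a theorem of Boyadzhiev and deLaubenfels \cite{BdL}. On a UMD space, Haase \cite{Haase09} obtained the same conclusion for $f$ in the \emph{analytic Mikhlin algebra} $\HT^{\infty}_{1}(\St_{\w})$. This algebra consists of the holomorphic functions on $\St_{\w}$ for which
\begin{align*}
\norm{f}_{\HT^{\infty}_{1}(\St_{\w})}:=\sup_{z\in\St_{\w}}\big(\abs{f(z)}+(1+\abs{z})\abs{f'(z)}\big)<\infty.
\end{align*}

Haase and Rozendaal \cite[Theorem 1.3]{HR} discovered that no condition on $X$ is needed if one passes to a real interpolation space. Their result is the following, where $\theta(U)$ is the group type from \eqref{group type}. We prove it below as Theorem \ref{main}.

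\begin{theorem}[Haase--Rozendaal]\label{main introduction}
Suppose that $-\ui A$ generates a $C_{0}$-group $U$ on a Banach space $X$. For all $\theta\in(0,1)$, $q\in[1,\infty]$ and $\w>\theta(U)$, the part of $A$ in $(X,\D(A))_{\theta,q}$ has a bounded $\HT^{\infty}_{1}(\St_{\w})$-calculus. If $\sup_{s\in\R}\norm{U(s)}<\infty$, then the bound can be taken independent of $\w>0$.
\end{theorem}

The proof in \cite{HR} rests on two transference principles, one for bounded and one for unbounded groups. They factorize $f(A)$ through an interpolation space between $X$-valued Lebesgue and Sobolev spaces. This space is identified with a Besov space, on which the multiplier theorem of Girardi and Weis \cite{GW} applies. The Convergence Lemma then gives the result for $q<\infty$, and the Reiteration Theorem gives it for $q=\infty$.

We show that none of these tools is needed, and that \eqref{triangle} is enough. Multiplying $f$ by a rational function concentrated at frequencies of size $1/t$ produces a function whose kernel is integrable uniformly in $t>0$. Integrating these pieces over $t$ gives the pointwise inequality
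\begin{align}\label{pointwise introduction}
K(s,f(A)x)\leq C\norm{f}_{\HT^{\infty}_{1}(\St_{\w})}\int_{0}^{\infty}\min\Big(1,\frac{s}{t}\Big)K(t,x)\,\frac{\ud t}{t}\qquad(s>0),
\end{align}
and Theorem \ref{main introduction} follows by taking norms.

The ingredients are classical. The bound for the kernels is the inequality of Carlson and Beurling, which was applied to the Hille--Phillips calculus by Brenner and Thom\'{e}e \cite{BT}. It is noted in \cite[Remark 4.3]{HR} that kernel bounds give Theorem \ref{main introduction} with an arbitrarily small loss in $\theta$. Our way of avoiding the loss is borrowed from the treatment of Dore's theorem \cite{Dore} on sectorial operators by means of reproducing formulas and Hardy's inequality; see Haase \cite{Haase05}, \cite[Chapter 6]{HaaseBook}, Kalton and Kucherenko \cite{KK}, and Chill and Kr\'{o}l \cite{CK}. Closest in spirit is the work of Kriegler and Weis \cite{KW}. They show that a weak Mikhlin calculus for a $0$-sectorial operator improves to a full one on Besov-type spaces, and they indicate variants for bisectorial operators and for group generators with a bounded $\HT^{\infty}$-calculus on strips. Our contribution is the observation that this scheme gives Theorem \ref{main introduction} for every group, directly from the Cauchy integral and without first characterizing the interpolation spaces.

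Section \ref{preliminaries} recalls the definition of $f(A)$ and contains the kernel bound. In Section \ref{results} we prove \eqref{pointwise introduction} and Theorem \ref{main introduction}. Section \ref{additional} records an extension to more general interpolation spaces.

\subsection{Notation and terminology}

Banach spaces are complex, $\La(X)$ denotes the bounded operators on $X$, and $R(z,A):=(z-A)^{-1}$. The \emph{part} $T_{Y}$ of an operator $T$ in a subspace $Y$ is the restriction of $T$ to $\{y\in\D(T)\cap Y\mid Ty\in Y\}$. Throughout, $-\ui A$ generates a $C_{0}$-group $U$ on $X$, of type
\begin{align}\label{group type}
\theta(U):=\inf\Big\{\alpha\geq0\ \Big|\ \sup_{s\in\R}\ue^{-\alpha\abs{s}}\norm{U(s)}<\infty\Big\}.
\end{align}
We set
\begin{align*}
\lambda:=\theta(U)+1,\qquad B:=\lambda+\ui A,\qquad p(z):=\lambda+\ui z.
\end{align*}
Since $B$ is invertible, $b\mapsto\norm{Bb}$ is equivalent to the graph norm on $\D(A)$. We use it to define the $K$-functional
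\begin{align*}
K(t,x):=\inf\{\norm{a}+t\norm{Bb}\mid x=a+b,\ a\in X,\ b\in\D(A)\}\qquad(t>0,\ x\in X).
\end{align*}
For each $t>0$, $K(t,\cdot)$ is an equivalent norm on $X$. For $\theta\in(0,1)$ and $q\in[1,\infty]$, the Banach space $(X,\D(A))_{\theta,q}$ consists of those $x\in X$ for which
\begin{align*}
\norm{x}_{\theta,q}:=\norm{t\mapsto t^{-\theta}K(t,x)}_{\Ell^{q}((0,\infty),\ud t/t)}<\infty.
\end{align*}
It is continuously embedded in $X$. Using the graph norm instead changes $\norm{\cdot}_{\theta,q}$ by factors that depend only on $A$, so our choice does not affect Theorem \ref{main introduction}.

\section{Functional calculus and Fourier transforms}\label{preliminaries}

From now on we fix $\alpha$ and $\w$, and define $M$, by
\begin{align}\label{standing}
\theta(U)<\alpha<\w<\lambda,\qquad M:=\sup_{s\in\R}\ue^{-\alpha\abs{s}}\norm{U(s)}.
\end{align}
The condition $\w<\lambda$ costs nothing. Indeed, restricting $f$ to a narrower strip, still of height greater than $\theta(U)$, does not change $f(A)$ and does not increase the norm of $f$.

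\subsection{Functional calculus}

We recall the standard definitions from \cite[Chapter 4]{HaaseBook}. The resolvent of $A$ is given by the Laplace transforms
\begin{align}\label{laplace}
R(z,A)x=\mp\ui\int_{\R_{\pm}}\ue^{\ui sz}U(s)x\,\ud s\qquad(\pm\Imag z>\theta(U),\ x\in X),
\end{align}
where $\R_{\pm}:=\{s\in\R\mid\pm s>0\}$. In particular, it is bounded outside every strip of height greater than $\theta(U)$. Let $\E(\St_{\w})$ be the algebra of bounded holomorphic functions on $\St_{\w}$ that are $O(\abs{z}^{-\beta})$ at infinity for some $\beta>1$. For $g\in\E(\St_{\w})$ one sets
\begin{align}\label{cauchy}
g(A):=\frac{1}{2\pi\ui}\int_{\partial\St_{\alpha}}g(z)R(z,A)\,\ud z,
\end{align}
with the boundary positively oriented. The resolvent identity and Cauchy's theorem give
\begin{align}\label{rule}
(g/p)(A)=B^{-1}g(A)=g(A)B^{-1}\qquad(g\in\E(\St_{\w})).
\end{align}
For a bounded holomorphic function $f$ on $\St_{\w}$, the operator $f(A)$ is defined using the regularizer $p^{-2}$. This means that
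\begin{align}\label{definition}
x\in\D(f(A))\text{ and }f(A)x=y\quad\Longleftrightarrow\quad(p^{-2}f)(A)x=B^{-2}y.
\end{align}

Definitions \eqref{cauchy} and \eqref{definition} use only the resolvent, and they do not require a dense domain. They therefore apply to the part of $A$ in $Y:=(X,\D(A))_{\theta,q}$, as the next lemma shows. One says that $A_{Y}$ has a \emph{bounded $\HT^{\infty}_{1}(\St_{\w})$-calculus} if there is a constant $C$ such that $f(A_{Y})\in\La(Y)$ and $\norm{f(A_{Y})}\leq C\norm{f}_{\HT^{\infty}_{1}(\St_{\w})}$ for all $f\in\HT^{\infty}_{1}(\St_{\w})$. The lemma is routine (compare \cite[Lemma 2.2]{HR}), and we include its proof for completeness.

\begin{lemma}\label{part}
For $\abs{\Imag z}>\theta(U)$ one has $R(z,A_{Y})=R(z,A)|_{Y}$, with norm at most $\norm{R(z,A)}$. Moreover, $f(A_{Y})=f(A)_{Y}$ for each bounded holomorphic $f$ on $\St_{\w}$.
\end{lemma}

\begin{proof}
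Since $R(z,A)$ commutes with $B$, we have $K(t,R(z,A)x)\leq\norm{R(z,A)}K(t,x)$. So $R(z,A)$ restricts to $Y$ with no larger norm, and this restriction inverts $z-A_{Y}$. It follows that $(p^{-2}f)(A)$ and $B^{-2}$ restrict to the corresponding operators for $A_{Y}$. Now apply \eqref{definition} to $x,y\in Y$.
\end{proof}

\subsection{A kernel estimate}

The following form of the Carlson--Beurling inequality is all the Fourier analysis that we need.

\begin{lemma}\label{kernel}
Let $t>0$ and $N\geq0$, and let $g$ be a holomorphic function on $\St_{\w}$ with
\begin{align*}
\abs{g(z)}+\frac{\abs{g'(z)}}{t}\leq\frac{N}{1+t^{2}(\Real z)^{2}}\qquad(z\in\St_{\w}).
\end{align*}
Then $g\in\E(\St_{\w})$ and $\norm{g(A)}\leq2MN$.
\end{lemma}

\begin{proof}
Clearly $g\in\E(\St_{\w})$. Put $k_{\pm}(s):=\frac{1}{2\pi}\int_{\R}\ue^{\ui s\xi}g(\xi\pm\ui\alpha)\,\ud\xi$. Inserting \eqref{laplace} into \eqref{cauchy} and using Fubini's theorem, we find
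\begin{align*}
g(A)x=\sum_{\pm}\int_{\R_{\pm}}k_{\pm}(s)\,\ue^{-\alpha\abs{s}}U(s)x\,\ud s\qquad(x\in X).
\end{align*}
Hence $\norm{g(A)}\leq M(\norm{k_{+}}_{1}+\norm{k_{-}}_{1})$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{align*}
\norm{k_{\pm}}_{1}^{2}&\leq\int_{\R}\frac{\ud s}{t^{2}+s^{2}}\int_{\R}(t^{2}+s^{2})\abs{k_{\pm}(s)}^{2}\,\ud s\\
&=\frac{1}{2t}\int_{\R}\big(t^{2}\abs{g(\xi\pm\ui\alpha)}^{2}+\abs{g'(\xi\pm\ui\alpha)}^{2}\big)\,\ud\xi
\leq\frac{N^{2}}{2}\int_{\R}\frac{t\,\ud\xi}{(1+t^{2}\xi^{2})^{2}}=\frac{\pi}{4}N^{2}.
\end{align*}
So $\norm{k_{\pm}}_{1}\leq N$.
\end{proof}

\section{Functional calculus results}\label{results}

We first prove \eqref{pointwise introduction}. For a measurable function $\varphi\geq0$ on $(0,\infty)$, write
\begin{align*}
S\varphi(s):=\int_{0}^{\infty}\min\Big(1,\frac{s}{t}\Big)\varphi(t)\,\frac{\ud t}{t}\qquad(s>0).
\end{align*}

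\begin{proposition}\label{pointwise}
Assume \eqref{standing}. Let $f\in\HT^{\infty}_{1}(\St_{\w})$, and let $x\in X$ be such that $S[K(\cdot,x)](s)<\infty$ for some $s>0$. Then $x\in\D(f(A))$ and
\begin{align*}
K(s,f(A)x)\leq216\,\lambda M\norm{f}_{\HT^{\infty}_{1}(\St_{\w})}\,S[K(\cdot,x)](s)\qquad(s>0).
\end{align*}
\end{proposition}

\begin{proof}
For $j\in\{1,2,3\}$ and $t>0$ let
\begin{align*}
\psi_{j}(w):=\frac{w^{j}}{(1+w)^{5}},\qquad g_{j,t}(z):=f(z)\,\psi_{j}(tp(z)),\qquad T_{j}(t):=g_{j,t}(A).
\end{align*}

\emph{Step 1: the operators $T_{j}(t)$ are uniformly bounded.} Let $z\in\St_{\w}$ and $w:=tp(z)$. Then $\Real w>0$, so that $\abs{1+w}\geq\max(1,\abs{w})$. Hence $\abs{\psi_{j}(w)}$, $\abs{\psi_{j}(w)/w}$ and $\abs{\psi_{j}'(w)}/8$ are all at most $\abs{1+w}^{-2}$. We also have
\begin{align*}
\frac{g_{j,t}'(z)}{t}=p(z)f'(z)\,\frac{\psi_{j}(w)}{w}+\ui f(z)\psi_{j}'(w).
\end{align*}
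Since $\abs{p(z)}\leq\lambda(1+\abs{z})$ and $\Imag w=t\Real z$, it follows that
\begin{align*}
\abs{g_{j,t}(z)}+\frac{\abs{g_{j,t}'(z)}}{t}\leq\frac{9\abs{f(z)}+\abs{p(z)f'(z)}}{\abs{1+w}^{2}}\leq\frac{9\lambda\norm{f}_{\HT^{\infty}_{1}(\St_{\w})}}{1+t^{2}(\Real z)^{2}}.
\end{align*}
By Lemma \ref{kernel}, $g_{j,t}\in\E(\St_{\w})$ and $\norm{T_{j}(t)}\leq L:=18\lambda M\norm{f}_{\HT^{\infty}_{1}(\St_{\w})}$. Also, $T_{j}(t)$ is norm continuous in $t$, by dominated convergence in \eqref{cauchy}.

\emph{Step 2: the $K$-functional of $T_{2}(t)x$.} By \eqref{rule}, $tT_{j}(t)=B^{-1}T_{j+1}(t)=T_{j+1}(t)B^{-1}$ for $j=1,2$. So $T_{2}(t)x\in\D(A)$, and if $x=a+b$ with $b\in\D(A)$, then
\begin{align*}
T_{2}(t)x=T_{2}(t)a+tT_{1}(t)Bb,\qquad tBT_{2}(t)x=T_{3}(t)a+tT_{2}(t)Bb.
\end{align*}
By Step 1, both $\norm{T_{2}(t)x}$ and $t\norm{BT_{2}(t)x}$ are at most $LK(t,x)$. Since $K(s,u)\leq\min(\norm{u},s\norm{Bu})$ for $u\in\D(A)$, we obtain
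\begin{align*}
K(s,T_{2}(t)x)\leq L\min\Big(1,\frac{s}{t}\Big)K(t,x)\qquad(s,t>0).
\end{align*}
Each $K(s,\cdot)$ is an equivalent norm on $X$. So, by the assumption on $x$, the integral
\begin{align*}
y:=12\int_{0}^{\infty}T_{2}(t)x\,\frac{\ud t}{t}
\end{align*}
converges absolutely in $X$, and $K(s,y)\leq12L\,S[K(\cdot,x)](s)$ for all $s>0$.

\emph{Step 3: $y=f(A)x$.} For $\Real w>0$ we have
\begin{align*}
\int_{0}^{\infty}\psi_{2}(tw)\,\frac{\ud t}{t}=\Big[\frac{1}{4(1+tw)^{4}}-\frac{1}{3(1+tw)^{3}}\Big]_{t=0}^{\infty}=\frac{1}{12}.
\end{align*}
Also $\int_{0}^{\infty}\abs{\psi_{2}(tw)}\,\ud t/t\leq2$, because $\abs{\psi_{2}(tw)}\leq\min(\abs{tw},\abs{tw}^{-1})$. Thus $f=12\int_{0}^{\infty}g_{2,t}\,\ud t/t$ on $\St_{\w}$, and Fubini's theorem applies when this identity is inserted into the integral \eqref{cauchy} for $p^{-2}f$. Together with \eqref{rule}, it gives
\begin{align*}
(p^{-2}f)(A)x=12\int_{0}^{\infty}(p^{-2}g_{2,t})(A)x\,\frac{\ud t}{t}=12\int_{0}^{\infty}B^{-2}T_{2}(t)x\,\frac{\ud t}{t}=B^{-2}y.
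\end{align*}
By \eqref{definition}, $x\in\D(f(A))$ and $f(A)x=y$.
\end{proof}

We can now prove Theorem \ref{main introduction}, with an explicit constant.

\begin{theorem}\label{main}
Let $\theta\in(0,1)$, $q\in[1,\infty]$ and $Y:=(X,\D(A))_{\theta,q}$. Let $\w>\theta(U)$ be arbitrary, choose $\alpha$ with $\theta(U)<\alpha<\min(\w,\lambda)$, and put $M:=\sup_{s\in\R}\ue^{-\alpha\abs{s}}\norm{U(s)}$. Then, for all $f\in\HT^{\infty}_{1}(\St_{\w})$, one has $f(A_{Y})\in\La(Y)$ and
\begin{align*}
\norm{f(A_{Y})}_{\La(Y)}\leq\frac{216\,\lambda M}{\theta(1-\theta)}\,\norm{f}_{\HT^{\infty}_{1}(\St_{\w})}.
\end{align*}
If $U$ is uniformly bounded, then $\lambda=1$ and $M\leq\sup_{s\in\R}\norm{U(s)}$, so that one constant serves for all $\w>0$.
\end{theorem}

\begin{proof}
After restricting $f$ to a narrower strip, we may assume \eqref{standing}. Let $x\in Y$. The substitution $t=rs$ gives
\begin{align*}
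S[K(\cdot,x)](s)=\int_{0}^{\infty}\min(1,r^{-1})K(rs,x)\,\frac{\ud r}{r}.
\end{align*}
The function $s\mapsto s^{-\theta}K(rs,x)$ has norm $r^{\theta}\norm{x}_{\theta,q}$ in $\Ell^{q}((0,\infty),\ud s/s)$. By Minkowski's inequality, the norm of $s\mapsto s^{-\theta}S[K(\cdot,x)](s)$ in this space is therefore at most
\begin{align*}
\norm{x}_{\theta,q}\int_{0}^{\infty}\min(1,r^{-1})\,r^{\theta}\,\frac{\ud r}{r}=\frac{\norm{x}_{\theta,q}}{\theta(1-\theta)}.
\end{align*}
So Proposition \ref{pointwise} applies. It shows that $Y\subseteq\D(f(A))$ and that $f(A)$ maps $Y$ into $Y$ with the stated bound. Finally, $f(A_{Y})=f(A)_{Y}$ by Lemma \ref{part}.
\end{proof}

\begin{remark}
Let $U$ be uniformly bounded, with $M_{0}:=\sup_{s\in\R}\norm{U(s)}$. Then $\norm{B^{-1}}\leq M_{0}$, and hence $\norm{Bb}\leq\norm{b}+\norm{Ab}\leq3M_{0}\norm{Bb}$ for $b\in\D(A)$. So if $Y$ is normed using the graph norm of $\D(A)$, as in \cite{HR}, then the calculus is bounded by $648M_{0}^{2}/(\theta(1-\theta))$ for all $\w>0$ and $q\in[1,\infty]$.
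\end{remark}

\begin{remark}
The transference principles of \cite{HR} are of independent interest, since they can be combined with any multiplier theorem on Besov spaces. The argument above bypasses them and does not reprove them.
\end{remark}

\section{Additional results}\label{additional}

Proposition \ref{pointwise} does not mention $\theta$ or $q$, so it applies to other interpolation spaces as well. Let $\Phi$ be a Banach function space on $(0,\infty)$, that is, a Banach lattice which is an order ideal in the measurable functions, and suppose that $\Phi$ contains $t\mapsto\min(1,t)$. Then
\begin{align*}
Y_{\Phi}:=\{x\in X\mid K(\cdot,x)\in\Phi\},\qquad\norm{x}_{Y_{\Phi}}:=\norm{K(\cdot,x)}_{\Phi},
\end{align*}
is a Banach space that is continuously embedded in $X$; see \cite[Section 2.2]{CK}, where the normalization differs by a factor $1/t$. The following is a counterpart for groups of the extensions of Dore's theorem in \cite{KK,CK}.

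\begin{corollary}
If $S$ is bounded on $\Phi$, then the part of $A$ in $Y_{\Phi}$ has a bounded $\HT^{\infty}_{1}(\St_{\w})$-calculus for every $\w>\theta(U)$. The calculus is bounded by $216\,\lambda M\norm{S}_{\La(\Phi)}$, with $M$ as in Theorem \ref{main}.
\end{corollary}

\begin{proof}
We may assume \eqref{standing}. The proof of Lemma \ref{part} is valid for $Y=Y_{\Phi}$ without change. It remains to take $\Phi$-norms in Proposition \ref{pointwise}.
\end{proof}

\end{document}
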